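\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mX}{\mathcal X}
\newcommand{\mD}{\mathcal D}
\newcommand{\mP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\innprod}[2]{\left\langle #1, #2 \right\rangle}

\title[A short proof of Khintchine-type recurrence]{A short proof of Khintchine-type recurrence for 3-point configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, self-contained proof of the large intersection theorems of Ackelsberg, Bergelson, and Shalom \cite{ABS}, under a weaker hypothesis. Let $\varphi,\psi$ be endomorphisms of a countable abelian group $G$, and suppose that just one of $\varphi(G)$, $\psi(G)$, $(\psi-\varphi)(G)$ has finite index. We prove that
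$$\{g\in G : \mu(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A)>\mu(A)^3-\eps\}$$
is syndetic whenever $A$ is a measurable set in an ergodic $G$-system and $\eps>0$ (Theorem \ref{main}). This contains Theorems 1.11 and 1.13 of \cite{ABS} and answers Question 1.12 of that paper in full.

The proof uses an invariant mean, weak compactness in $L^2$, and H\"older's inequality. It needs no characteristic factors, eigenfunctions, or van der Corput lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $(G,+)$ is a countable discrete abelian group. By a \emph{$G$-system} $(X,\mX,\mu,(T_g)_{g\in G})$ we mean an action of $G$ by measure-preserving transformations $T_g$ of a probability space $(X,\mX,\mu)$. We write $T_gf=f\circ T_g$, and we call the system \emph{ergodic} when every $f\in L^2(\mu)$ fixed by all the $T_g$ is constant. A set $E\subseteq G$ is \emph{syndetic} when $G$ is covered by finitely many translates of $E$.

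\subsection{Large intersections for 3-point configurations}

Khintchine \cite{Kh} showed that, in any $\Z$-system, the inequality $\mu(A\cap T_n^{-1}A)>\mu(A)^2-\eps$ holds for a syndetic set of $n$. The corresponding statement for three points is expressed by the following notion.

\begin{defn}[cf. \cite{ABS}]
A pair of homomorphisms $\varphi,\psi:G\to G$ has the \emph{large intersections property} if
$$\left\{g\in G : \mu\left(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A\right)>\mu(A)^3-\eps\right\}$$
is syndetic whenever $(X,\mX,\mu,(T_g)_{g\in G})$ is an ergodic $G$-system, $A\in\mX$, and $\eps>0$.
\end{defn}

Bergelson, Host, and Kra \cite{BHK} proved this property for the pair $\{n,2n\}$ in $\Z$, and Frantzikinakis \cite{Fra} proved it for all pairs $\{an,bn\}$. Bergelson, Tao, and Ziegler \cite{BTZ} treated the pairs $\{ag,bg\}$ in $\bigoplus_{n=1}^\infty\Z/p\Z$. For general $G$, Ackelsberg, Bergelson, and Best \cite[Theorem 1.10]{ABB} obtained it when $\varphi(G)$, $\psi(G)$, and $(\psi-\varphi)(G)$ all have finite index. Ackelsberg, Bergelson, and Shalom then relaxed this assumption in two ways.

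\begin{thm}[\cite{ABS}, Theorems 1.11 and 1.13]\label{thm: abs}
Each of the following conditions on homomorphisms $\varphi,\psi:G\to G$ implies the large intersections property:
\begin{enumerate}[(1)]
\item two or more of $\varphi(G)$, $\psi(G)$, $(\psi-\varphi)(G)$ have finite index in $G$;
\item $\varphi(g)=ag$ and $\psi(g)=bg$, where $a,b\in\Z$ and $[G:(b-a)G]<\infty$.
\end{enumerate}
\end{thm}

They asked whether a single subgroup of finite index always suffices \cite[Question 1.12]{ABS}. The strongest answer we know of is due to Ackelsberg.

\begin{thm}[\cite{A}, main theorem]\label{thm: a}
Let $\eta,\varphi',\psi',\theta_1,\theta_2$ be endomorphisms of $G$. If $\eta(G)$ and $(\psi'-\varphi')(G)$ have finite index and $\theta_1\circ\varphi'+\theta_2\circ\psi'$ is injective, then $\{\varphi'\circ\eta,\psi'\circ\eta\}$ has the large intersections property.
\end{thm}

\subsection{Main result}

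We prove the following theorem directly from the definitions and basic functional analysis.

\begin{thm}\label{main}
Let $\varphi,\psi$ be endomorphisms of a countable abelian group $G$, and assume that one or more of $\varphi(G)$, $\psi(G)$, $(\psi-\varphi)(G)$ has finite index in $G$. If $(X,\mX,\mu,(T_g)_{g\in G})$ is an ergodic $G$-system, $A\in\mX$, and $\eps>0$, then
$$\mu\left(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A\right)>\mu(A)^3-\eps$$
for a syndetic set of $g\in G$.
\end{thm}

Both parts of Theorem \ref{thm: abs} are special cases. So is Theorem \ref{thm: a}, whose hypotheses force $(\psi'-\varphi')(\eta(G))$ to have finite index. In particular, \cite[Question 1.12]{ABS} has a positive answer with no injectivity assumption.

\begin{rem}
Theorem \ref{main} becomes false without ergodicity \cite[Theorem 2.1]{BHK}. It also becomes false without the index assumption; see \cite[Theorem 1.2]{Chu} and \cite[Theorem 1.14]{ABS}. We do not revisit these counterexamples.
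\end{rem}

\subsection{Preliminary remarks on the method}

The earlier proofs first identify characteristic factors for the averages of $T_{\varphi(g)}f_1\cdot T_{\psi(g)}f_2$ and then compute on those factors. For Theorem \ref{thm: abs}(1), this takes the van der Corput lemma, the Host--Kra factors of non-ergodic subactions together with their behavior under passage to finite index subgroups, and the relative orthonormal bases of Frantzikinakis and Host. Theorems \ref{thm: abs}(2) and \ref{thm: a} rest in addition on extensions of the system, the Tao--Ziegler concatenation theorem, and Mackey groups of Conze--Lesigne cocycles. Even for $G=\Z$, the proofs we know go through the Kronecker factor.

Here $\ind_A$ is never projected onto a factor. The role of the projections is played by a weak limit of the pairs $(T_{\varphi(h)}\ind_A,T_{\psi(h)}\ind_A)$. This limit is chosen by a finite covering argument, and nothing about its structure has to be determined.

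Three ingredients are adapted from earlier work.
\begin{itemize}
\item Comparing two points of the configuration with an independent pair, as in Lemma \ref{domination}, goes back to Furstenberg's proof of Roth's theorem \cite{Fu}. Proposition \ref{continuity} is a weighted relative of the operator argument in Thouvenot's variant of that proof, as presented by Ryzhikov \cite{Ry}.
\item The factorization used for H\"older's inequality in Proposition \ref{lower} comes from Chu's proof of \cite[Lemma 1.6]{Chu}. There it is applied to conditional expectations, and here to weak limits.
\item Detecting large intersections by a weighted average is a strategy of Frantzikinakis \cite{Fra}. His weights come from a group rotation, whereas ours is the indicator function of a set about which we need no regularity.
\end{itemize}
Everything we use from these sources is proved below.

\subsection{Structure of the paper}

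Section \ref{sec: prelim} recalls three standard facts, with their proofs. Section \ref{sec: proof} contains the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec: prelim}

Fix a $G$-system $(X,\mX,\mu,(T_g)_{g\in G})$. All functions are real-valued. We write $(p\otimes q)(x,y)=p(x)q(y)$, and we let $\mD$ be the space of finite sums of functions $p\otimes q$ with $p,q$ bounded and measurable. Thus $\mD$ is an algebra of everywhere-defined functions on $X\times X$, and its image in $L^2(\mu\times\mu)$ is dense.

\subsection{Invariant means}

An \emph{invariant mean} on $G$ is a positive, translation-invariant linear functional $m$ on $\ell^\infty(G)$ with $m(1)=1$. We write $m_g(b(g))$ for $m(b)$ when the variable needs to be shown, and $m(E)$ for $m(\ind_E)$. The set function $E\mapsto m(E)$ is finitely additive. Applying positivity to $(b-m(b))^2$ gives $m(b)^2\le m(b^2)$.

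\begin{lem}\label{mean}
If $E\subseteq G$ is not syndetic, then $m(E)=0$ for some invariant mean $m$.
\end{lem}

\begin{proof}
Being countable and abelian, $G$ has a F{\o}lner sequence: nonempty finite sets $\Phi_N$ with $|(\Phi_N+h)\triangle\Phi_N|/|\Phi_N|\to0$ for all $h\in G$. Since $E$ is not syndetic, we can choose $g_N\notin E-\Phi_N$. The sets $g_N+\Phi_N$ form a F{\o}lner sequence and are disjoint from $E$. Take for $m$ any weak-$*$ cluster point of the averages over these sets.
\end{proof}

The next lemma is the weak form of the mean ergodic theorem.

\begin{lem}\label{ergodic}
If the system is ergodic, then for every invariant mean $m$ and every $F\in\mD$,
$$m_g\left(\int_XF(x,T_gx)\,d\mu(x)\right)=\int_{X\times X}F\,d(\mu\times\mu).$$
\end{lem}

\begin{proof}
Let $q\in L^2(\mu)$. By the Riesz representation theorem, there is $q'\in L^2(\mu)$ with $m_g(\innprod{p}{T_gq})=\innprod{p}{q'}$ for all $p\in L^2(\mu)$. Invariance of $m$ gives $T_hq'=q'$ for all $h$, so $q'$ is constant. Taking $p=1$ shows that $q'=\int q\,d\mu$. This proves the formula for $F=p\otimes q$, and the general case follows by linearity.
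\end{proof}

\subsection{The weak topology}

Let
$$\mP=\{p\in L^2(\mu):0\le p\le1\},$$
equipped with the weak topology of $L^2(\mu)$. This set is convex, bounded, and norm-closed, so it is compact.

\begin{lem}\label{kernel}
For every $k\in L^2(\mu\times\mu)$, the function $(p,q)\mapsto\innprod{p\otimes q}{k}$ is continuous on $\mP\times\mP$.
\end{lem}

\begin{proof}
If $k=\sum_ip_i\otimes q_i\in\mD$, the function is $\sum_i\innprod{p}{p_i}\innprod{q}{q_i}$, which is continuous. Since $\mD$ is dense and $\|p\otimes q\|_2\le1$ on $\mP\times\mP$, a general $k$ gives a uniform limit of such functions.
\end{proof}

\section{Theorem \ref{main}}\label{sec: proof}

We begin with notation and an outline. Fix a $G$-system, a set $A\in\mX$, and homomorphisms $\varphi,\psi:G\to G$. For $g\in G$ and $p,q\in\mP$, put
\begin{align*}
c(g)&=\mu\left(A\cap T_{\varphi(g)}^{-1}A\cap T_{\psi(g)}^{-1}A\right),\\
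I_g(p,q)&=\int_AT_{\varphi(g)}p\cdot T_{\psi(g)}q\,d\mu.
\end{align*}
Let $K$ be the closure in $\mP\times\mP$ of the set of points
$$\xi_h=\left(T_{\varphi(h)}\ind_A,\,T_{\psi(h)}\ind_A\right),\qquad h\in G.$$
Then $K$ is compact, and
\begin{equation}\label{eq: shift}
I_g(\xi_h)=c(g+h)\qquad\text{for all }g,h\in G.
\end{equation}

We first find a point of $K$ at which $I_g$ is at least about $\mu(A)^3$ for all $g$ in a set $B$ of positive mean. We then show that the average of $I_g$ over $B$ is a continuous function on $K$. This average is therefore large at some $\xi_h$, where by \eqref{eq: shift} it is an average of $c$.

\subsection{A lower bound on the orbit closure}

The first step uses neither ergodicity nor any assumption on indices.

\begin{prop}\label{lower}
Let $m$ be an invariant mean, and let $0<\delta<1$. There exist $(u,v)\in K$ and $B\subseteq G$ with $m(B)>0$ such that
$$I_g(u,v)\ge\mu(A)^3-3\delta\qquad\text{for all }g\in B.$$
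\end{prop}

\begin{proof}
For each $(u,v)\in K$, the set
$$V(u,v)=\left\{(p,q)\in K:\int_X\frac{p}{u+\delta}\,d\mu<1\ \text{ and }\int_X\frac{q}{v+\delta}\,d\mu<1\right\}$$
is open in $K$ and contains $(u,v)$. Finitely many of these sets cover $K$. By finite additivity of $m$, there is a point $(u,v)\in K$ for which
$$B=\{g\in G:\xi_{-g}\in V(u,v)\}$$
has $m(B)>0$.

Let $g\in B$, and put $s=T_{\varphi(g)}u+\delta$ and $t=T_{\psi(g)}v+\delta$. Since $\mu$ is invariant,
$$\int_A\frac1s\,d\mu=\int_X\frac{T_{-\varphi(g)}\ind_A}{u+\delta}\,d\mu<1,
\qquad
\int_A\frac1t\,d\mu=\int_X\frac{T_{-\psi(g)}\ind_A}{v+\delta}\,d\mu<1.$$
Integrate the identity $1=(st)^{1/3}s^{-1/3}t^{-1/3}$ over $A$. By H\"older's inequality and the bounds $0\le u,v\le 1$,
$$\mu(A)^3\le\int_Ast\,d\mu\int_A\frac1s\,d\mu\int_A\frac1t\,d\mu\le\int_Ast\,d\mu\le I_g(u,v)+2\delta+\delta^2.$$
As $\delta<1$, the proposition follows.
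\end{proof}

\subsection{Weak continuity of averages}

Ergodicity and the index assumption enter only through the following inequality.

\begin{lem}\label{domination}
Suppose that the system is ergodic and that $(\psi-\varphi)(G)$ has finite index $d$ in $G$. Then for every invariant mean $m$ and every $F\in\mD$,
$$m_g\left(\int_XF(T_{\varphi(g)}x,T_{\psi(g)}x)^2\,d\mu(x)\right)\le d\,\|F\|_{L^2(\mu\times\mu)}^2.$$
\end{lem}

\begin{proof}
Put $\theta=\psi-\varphi$, and let $r_1=0,r_2,\dots,r_d$ represent the cosets of $\theta(G)$. The formula
$$m'(b)=\frac1d\sum_{j=1}^dm_g\big(b(r_j+\theta(g))\big)$$
defines an invariant mean on $G$. Indeed, given $h\in G$, we have $h+r_j=r_{\sigma(j)}+\theta(g_j)$ for a permutation $\sigma$ and some $g_j\in G$, and $m$ is unchanged by the shift $g\mapsto g+g_j$.

Now take $b(g)=\int_XF(x,T_gx)^2\,d\mu(x)$. Since $T_{\varphi(g)}$ preserves $\mu$, the quantity to be estimated is $m_g(b(\theta(g)))$. This is at most $d\,m'(b)$ because $b\ge0$. Finally, $m'(b)=\|F\|_{L^2(\mu\times\mu)}^2$ by Lemma \ref{ergodic}, applied to $m'$ and $F^2$.
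\end{proof}

\begin{prop}\label{continuity}
Under the assumptions of Lemma \ref{domination}, let $m$ be an invariant mean and let $B$ be any subset of $G$. Then
$$J(p,q)=m_g\big(\ind_B(g)\,I_g(p,q)\big)$$
is a continuous function on $\mP\times\mP$.
\end{prop}

\begin{proof}
Define a linear functional on $\mD$ by
$$\Lambda(F)=m_g\left(\ind_B(g)\int_AF(T_{\varphi(g)}x,T_{\psi(g)}x)\,d\mu(x)\right).$$
The Cauchy--Schwarz inequality, first for $m$ and then for $\mu$, together with Lemma \ref{domination}, gives $\Lambda(F)^2\le d\,\|F\|_{L^2(\mu\times\mu)}^2$. Hence $\Lambda(F)$ depends only on the class of $F$ in $L^2(\mu\times\mu)$, and $\Lambda$ extends to a bounded functional on that space. Let $k\in L^2(\mu\times\mu)$ represent it. Then $J(p,q)=\Lambda(p\otimes q)=\innprod{p\otimes q}{k}$, and Lemma \ref{kernel} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $\mu$ is invariant, the function $c$ does not change when $(\varphi,\psi)$ is replaced by $(-\varphi,\psi-\varphi)$ or by $(-\psi,\varphi-\psi)$. The differences of these two pairs are $\psi$ and $\varphi$, respectively. So, as observed in \cite{ABS}, we may assume that $(\psi-\varphi)(G)$ has finite index.

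Suppose that $E=\{g\in G:c(g)>\mu(A)^3-\eps\}$ is not syndetic. By Lemma \ref{mean}, there is an invariant mean $m$ with $m(E)=0$. Choose $\delta\in(0,1)$ with $3\delta<\eps$. Let $(u,v)\in K$ and $B\subseteq G$ be given by Proposition \ref{lower}, and let $J$ be the corresponding function from Proposition \ref{continuity}. Then
\begin{equation}\label{eq: lower}
J(u,v)\ge\left(\mu(A)^3-3\delta\right)m(B).
\end{equation}

On the other hand, let $h\in G$. We have $c(g+h)\le\mu(A)^3-\eps$ for all $g$ outside $E-h$, and $m(E-h)=0$. By \eqref{eq: shift},
$$J(\xi_h)=m_g\big(\ind_B(g)\,c(g+h)\big)\le\left(\mu(A)^3-\eps\right)m(B).$$
The points $\xi_h$ are dense in $K$ and $J$ is continuous, so
$$J(u,v)\le\left(\mu(A)^3-\eps\right)m(B).$$
Since $m(B)>0$ and $3\delta<\eps$, this contradicts \eqref{eq: lower}. Therefore $E$ is syndetic. \qed

\begin{thebibliography}{ABB21}

\bibitem[A23]{A}
E.~Ackelsberg.
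\newblock Khintchine-type double recurrence in abelian groups.
\newblock arXiv:2307.04698.

\bibitem[ABB21]{ABB}
E.~Ackelsberg, V.~Bergelson, and A.~Best.
\newblock Multiple recurrence and large intersections for abelian group actions.
\newblock \emph{Discrete Anal.}, 2021:18, 91 pp.

\bibitem[ABS22]{ABS}
E.~Ackelsberg, V.~Bergelson, and O.~Shalom.
\newblock Khintchine-type recurrence for 3-point configurations.
\newblock \emph{Forum Math. Sigma}, 10:e107, 57 pp., 2022. arXiv:2201.03924.

\bibitem[BHK05]{BHK}
V.~Bergelson, B.~Host, and B.~Kra.
\newblock Multiple recurrence and nilsequences. With an appendix by I.~Ruzsa.
\newblock \emph{Invent. Math.}, 160(2):261--303, 2005.

\bibitem[BTZ15]{BTZ}
V.~Bergelson, T.~Tao, and T.~Ziegler.
\newblock Multiple recurrence and convergence results associated to $\mathbb F_p^\omega$-actions.
\newblock \emph{J. Anal. Math.}, 127:329--378, 2015.

\bibitem[C11]{Chu}
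Q.~Chu.
\newblock Multiple recurrence for two commuting transformations.
\newblock \emph{Ergodic Theory Dynam. Systems}, 31(3):771--792, 2011.

\bibitem[Fr08]{Fra}
N.~Frantzikinakis.
\newblock Multiple ergodic averages for three polynomials and applications.
\newblock \emph{Trans. Amer. Math. Soc.}, 360(10):5435--5475, 2008.

\bibitem[Fu77]{Fu}
H.~Furstenberg.
\newblock Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions.
\newblock \emph{J. Analyse Math.}, 31:204--256, 1977.

\bibitem[Kh35]{Kh}
A.~Khintchine.
\newblock Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes''.
\newblock \emph{Compositio Math.}, 1:177--179, 1935.

\bibitem[R11]{Ry}
V.~V.~Ryzhikov.
\newblock On Thouvenot's ergodic proof of Roth's theorem.
\newblock arXiv:1107.5368.

\end{thebibliography}
\end{document}
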